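\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\nomj}{\mathbf{j}}
\newcommand{\cnomm}{\mathbf{m}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fi}{\mathrm{Fi}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\newcommand{\ult}[1]{{}^{*}\!#1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{\bf Complete correspondence and inverse correspondence\\ for lattice-based modal logics}
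\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which axioms of lattice-based (non-distributive) modal logic have first order correspondents on polarity-based frames. For any finite number of boxes and diamonds, a set of axioms defines an elementary class if and only if it is preserved by MacNeille completions of the associated tense algebras. The class is then defined by Horn conditions in one nominal and one conominal. It follows that these logics have a correspondence algorithm and an inverse correspondence algorithm which succeed on \emph{every} input for which an answer exists. In particular, the first order sentences definable by axioms are recursively enumerable.
\end{abstract}

\section{Introduction}

This paper belongs to the study of correspondence and inverse correspondence for LE-logics, the logics of normal lattice expansions \cite{CP,PP}. It concerns the basic modal case, in which boxes and diamonds are added to the logic of arbitrary lattices, and formulas are interpreted on polarity-based frames \cite{CPRW}.

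In classical modal logic, Sahlqvist formulas have effectively computable first order correspondents \cite{BRV}. Kracht \cite{Kracht} described these correspondents and showed how to recover the axioms from them, and Kikot \cite{Kikot} did the same for inductive formulas. Conradie and Palmigiano \cite{CP} extended the first direction to all LE-logics, and Palmigiano and Panettiere \cite{PP} extended the second. These results give \emph{sufficient} conditions for definability. Classically the conditions are not necessary: the conjunction of transitivity and the McKinsey axiom has a correspondent which cannot be found by substituting definable valuations \cite{vB}, and both definability problems are undecidable \cite{Chagrova,CC}. The Goldblatt--Thomason theorem and its versions for polarities \cite{CPT,GoldMorph} do give necessary and sufficient conditions. However, they refer to ultrafilter extensions or their analogues, and they yield no algorithm. Indeed, the first order formulas preserved under ultrafilter extensions are not recursively enumerable \cite{tC}.

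We show that lattice-based modal logic has a correspondence theory which is both exact and effective. Call a lattice with adjoint pairs of unary operations a \emph{tense lattice}. For an arbitrary set $\Sigma$ of axioms, the frames validating $\Sigma$ form an elementary class if and only if $\Sigma$ is preserved by MacNeille completions of tense lattices. In that case the class is defined by conditions of the shape
\[
\forall\nomj\forall\cnomm\,\big(\delta_1(\nomj)\leq\gamma_1(\cnomm)\ \&\ \cdots\ \&\ \delta_n(\nomj)\leq\gamma_n(\cnomm)\ \Rightarrow\ \delta_0(\nomj)\leq\gamma_0(\cnomm)\big)
\]
(Theorem \ref{thm:main}). From this we obtain an algorithm which finds a correspondent for every axiom that has one, and an algorithm which finds axioms for every definable first order sentence (Theorem \ref{thm:algorithms}). The first algorithm cannot be improved to a decision procedure (Proposition \ref{prop:undecidable}), and both reach beyond the inductive inequalities (Example \ref{ex:noninductive}).

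MacNeille completions have been linked with these questions before. Givant and Venema \cite{GV} proved that they preserve Sahlqvist equations of conjugated algebras, and Theunissen and Venema \cite{TV} studied preservation for lattice expansions. Gehrke, Harding and Venema \cite{GHV} used MacNeille completions of saturated extensions to derive canonicity, and Goldblatt \cite{GoldDef} identified the complex algebra of an ultraproduct of polarities as a MacNeille completion. That preservation implies elementarity is easy in the light of this work. The converse and the normal form are our main contributions. For lattices without operators, Harding \cite{Harding} showed that every lattice embeds in the MacNeille completion of a distributive one. Ern\'e \cite{Erne} gave first order criteria for some infinite distributive laws on polarities. Our results imply that the ordinary distributive law has no such criterion (Example \ref{ex:lattices}).

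The difficulty is that elementarity is a hypothesis about \emph{complete} algebras, which are their own MacNeille completions. Our proof therefore constructs, inside an arbitrary variety, complete algebras whose ultrapowers have cuts with a prescribed behaviour.

\paragraph{Structure of the paper.} Section \ref{sec:illustration} illustrates the construction on an example, and Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:separated} introduces the conditions displayed above, and Section \ref{sec:construction} carries out the construction. Section \ref{sec:main} proves the main theorems. Section \ref{sec:examples} gives examples, and Section \ref{sec:conclusions} concludes.

\section{Informal illustration of the construction}
\label{sec:illustration}

This section only explains the idea, and is not used in the proofs. To show that distributivity has no first order correspondent, we need a complete distributive lattice $C$ with an ultrapower $\ult{C}$ whose MacNeille completion is not distributive. No Heyting algebra will do, since ultrapowers and MacNeille completions of Heyting algebras are Heyting algebras.

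Let $a,b,c$ be the atoms of the non-distributive lattice $M_3$. In a suitable distributive lattice, each $x\in M_3$ has a lower copy $\lambda x$ and an upper copy $\upsilon x$. The join $\lambda b\vee\lambda c$ is too small to contain $\lambda a$, but a closure operator repairs this: $\lambda a\leq\cl(\lambda b\vee\lambda c)$. Dually, an interior operator gives $\inte(\upsilon a\wedge\upsilon b)\leq\upsilon\bot$. We want the joins and meets of cuts to apply these operators by themselves.

An element of $C$ is essentially a sequence of pairs $(\pi_n,\kappa_n)$ with one further coordinate $r$, such that $\cl\pi_n\leq r\leq\inte\kappa_n$ holds in the limit. In $\ult{C}$ the sequences are indexed by $\ult{\omega}$, and $\ult{\omega}$ can be coloured with two colours so that every monochromatic internal set is bounded. Let $\tilde x$ be a cut whose $n$-th coordinate is $(\lambda x,\top)$ or $(\bot,\upsilon x)$, according to the colour of $n$.

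An upper bound of $\tilde b$ and $\tilde c$ satisfies $\lambda a\leq\cl\pi_n$ at all indices of the first colour. The exceptions form a monochromatic internal set, so they are bounded, and hence $\lambda a\leq r$. As a result, $\tilde a\wedge(\tilde b\vee\tilde c)$ lies above an element with $r=\lambda a$. Dually, $(\tilde a\wedge\tilde b)\vee(\tilde a\wedge\tilde c)$ lies below an element with $r=\upsilon\bot$. Since $\lambda a\nleq\upsilon\bot$, distributivity fails. For deeper terms, the construction is iterated.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lattice-based modal logics}

Fix a finite set $\Lambda$. The terms of the \emph{tense language} $\lang^*$ are built from variables by the \emph{basic operations} $\bot,\top,\wedge,\vee$ and $f_i,g_i$ for $i\in\Lambda$, where $f_i$ and $g_i$ are unary. An LE-language $\lang$ whose connectives are monotone diamonds and boxes is a sublanguage of such an $\lang^*$: each diamond is some $f_i$, each box is some $g_i$, and the other member of the pair is its residual. An \emph{axiom} is an inequality $s\leq t$ between $\lang^*$-terms. Variables have \emph{depth} $0$, and for a basic operation $o$ the depth of $o(\overline t)$ is one more than the maximum of the depths of $\overline t$, where $\max\varnothing=0$.

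\begin{definition}
A \emph{tense lattice} is a bounded lattice with operations $f_i,g_i$ such that $f_ia\leq b$ iff $a\leq g_ib$. For a set $\Sigma$ of axioms, $\V(\Sigma)$ is the class of tense lattices validating $\Sigma$.
\end{definition}

Adjointness amounts to monotonicity together with $p\leq g_if_ip$ and $f_ig_ip\leq p$, so $\V(\Sigma)$ is a variety. Each $f_i$ preserves existing joins, and each $g_i$ preserves existing meets. We often omit the index $i$. A tense lattice is \emph{complete} if its lattice is complete, and a homomorphism is \emph{complete} if it preserves all joins and meets.

\subsection{Completions}

Let $A$ be a bounded lattice with further monotone unary operations. Its complete lattice $\Id(A)$ of nonempty ideals carries the operations $o(\overline J)={\downarrow}\{o(\overline a)\mid \overline a\in\overline J\}$, which for the lattice connectives are the usual ones. As ideals are directed, induction on a term $t$ gives $t(\overline J)={\downarrow}\{t(\overline a)\mid\overline a\in\overline J\}$. Hence $\Id(A)$ \emph{validates every inequality valid in $A$}. We identify $A$ with the subalgebra of principal ideals. If $A'$ is a subalgebra of $A$, then $J\mapsto{\downarrow}J$ embeds $\Id(A')$ in $\Id(A)$. The dual statements hold for the algebra $\Fi(A)$ of filters, ordered by reverse inclusion.

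The \emph{MacNeille completion} $\overline A$ of a tense lattice $A$ is the complete tense lattice which has $A$ as a join-dense and meet-dense subalgebra. Its operations are $fe=\bigvee\{fc\mid c\in A,\ c\leq e\}$ and $ge=\bigwedge\{gd\mid d\in A,\ e\leq d\}$.

\begin{lemma}
\label{lem:extension}
If a homomorphism $\varphi:D\to D'$ of tense lattices has a left and a right adjoint, then it extends to a complete homomorphism $\overline D\to\overline{D'}$.
\end{lemma}
\begin{proof}
Let $\varphi^\flat$ and $\varphi^\sharp$ be the left and right adjoints. For $e\in\overline D$, put $\varphi_-e=\bigvee\{\varphi c\mid c\leq e\}$ and $\varphi_+e=\bigwedge\{\varphi d\mid e\leq d\}$, where $c,d$ range over $D$. Clearly $\varphi_-\leq\varphi_+$. If $c'\in D'$ and $c'\leq\varphi_+e$, then $\varphi^\flat c'\leq e$, so $c'\leq\varphi\varphi^\flat c'\leq\varphi_-e$. Thus $\varphi_-=\varphi_+$; call this map $\overline\varphi$.

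For $d'\in D'$ we have $\overline\varphi e\leq d'$ iff $e\leq\varphi^\sharp d'$, so $\overline\varphi$ preserves joins. The maps $\overline\varphi f$ and $f\overline\varphi$ preserve joins and agree on $D$, so they are equal. Dually, $\overline\varphi$ preserves meets and $g$.
\end{proof}

\subsection{Polarity-based semantics}

We follow \cite{CPRW} and \cite[Section 6.2]{PP}, up to taking converses of relations. Polarities are not assumed to be reduced or separated.

\begin{definition}
A \emph{frame} is a two-sorted structure $\F=(X,Y,I,(R_i)_{i\in\Lambda})$ with nonempty sorts and $I,R_i\subseteq X\times Y$, in which all sets $\{x\mid xR_iy\}$ and $\{y\mid xR_iy\}$ are Galois-stable with respect to $I$.
\end{definition}

Frames form a finitely axiomatizable class. The \emph{complex algebra} $\F^+$ is based on the concept lattice of $(X,Y,I)$. Up to isomorphism, it is the unique complete tense lattice with maps from $X$ and $Y$, whose images are respectively join-dense and meet-dense, such that
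\begin{equation}
\label{eq:frame}
xIy\ \text{ iff }\ x\leq y,\qquad\qquad xR_iy\ \text{ iff }\ f_ix\leq y.
\end{equation}
Here and below we suppress the two maps. Conversely, a join-dense subset $X$ and a meet-dense subset $Y$ of a complete tense lattice determine a frame by \eqref{eq:frame}. In particular, each tense lattice $A$ gives a frame $\F_A$ with $X=Y=A$ and $\F_A^+\cong\overline A$. We write $\Fr(\Sigma)$ for the class of frames $\F$ with $\F^+\in\V(\Sigma)$. A class of frames is \emph{elementary} if it is defined by a set of first order sentences.

As in \cite{CP,PP}, terms may contain a \emph{nominal} $\nomj$ ranging over $X$ and a \emph{conominal} $\cnomm$ ranging over $Y$. A variable $p$ can be read as the join of a unary predicate $P$ on $X$. The statements $x\leq t$ and $t\leq y$ are then first order. Indeed, $t\leq y$ iff $\forall x(x\leq t\Rightarrow xIy)$, and dually, so it suffices to express one of the two:
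\[
\begin{array}{lll@{\qquad}lll}
\nomj\leq y&\text{iff}&\nomj Iy,& x\leq\cnomm&\text{iff}&xI\cnomm,\\
s\vee t\leq y&\text{iff}&s\leq y\ \&\ t\leq y,& x\leq s\wedge t&\text{iff}&x\leq s\ \&\ x\leq t,\\
f_it\leq y&\text{iff}&\forall x(x\leq t\Rightarrow xR_iy),& x\leq g_it&\text{iff}&\forall y(t\leq y\Rightarrow xR_iy),\\
p\leq y&\text{iff}&\forall x(Px\Rightarrow xIy).
\end{array}
\]
The statements $\bot\leq y$ and $x\leq\top$ are always true. Thus every axiom $\sigma$ has a \emph{standard translation} $\ST(\sigma)$, and $\F^+$ validates $\sigma$ iff $\ST(\sigma)$ holds in all expansions of $\F$ by unary predicates.

\subsection{Ultrapowers}

Fix a nonprincipal ultrafilter on $\omega$, and write $\ult{S}$ for the ultrapower of a set or structure $S$. We regard $S$ as contained in $\ult{S}$, and omit the stars on maps. A subset of $\ult{\omega}$ is \emph{internal} if it is an ultraproduct of subsets of $\omega$, and \emph{bounded} if it has an upper bound in $\ult{\omega}$.

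\begin{notation}
For a tense lattice $C$, we write $\widehat C$ for the MacNeille completion of $\ult{C}$.
\end{notation}

\begin{lemma}[cf.\ \cite{GoldDef}]
\label{lem:ultrapower}
If $\F$ is a frame and $C=\F^+$, then $(\ult{\F})^+\cong\widehat C$.
\end{lemma}
\begin{proof}
By \L o\'s's theorem, $\ult{X}$ is join-dense and $\ult{Y}$ is meet-dense in $\ult{C}$, and \eqref{eq:frame} holds for them. They remain dense in $\widehat C$.
\end{proof}

The next lemma is the usual construction of a Bernstein set.

\begin{lemma}
\label{lem:colouring}
There is a map $\chi:\ult{\omega}\to\{0,1\}$ such that every internal set on which $\chi$ is constant is bounded.
\end{lemma}
\begin{proof}
There are at most $2^{\aleph_0}$ unbounded internal sets. By \L o\'s's theorem each is in bijection with $\ult{\omega}$, so each has $2^{\aleph_0}$ elements. List them in order type at most $2^{\aleph_0}$. At each stage, give different colours to two points of the current set which are not yet coloured. Colour the remaining points arbitrarily.
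\end{proof}

\section{Separated conditions}
\label{sec:separated}

In this section and the next, $\V$ is a variety of tense lattices.

\begin{definition}[Separated conditions]
A \emph{separated rule} is a quasi-inequality
\[
\delta_1(p)\leq\gamma_1(q)\ \&\ \cdots\ \&\ \delta_n(p)\leq\gamma_n(q)\ \Rightarrow\ \delta_0(p)\leq\gamma_0(q),
\]
where $n\geq0$, the $\lang^*$-terms $\delta_k$ have no variable other than $p$, and the $\lang^*$-terms $\gamma_k$ have no variable other than $q$. The associated \emph{separated condition} is the first order sentence obtained by replacing $p,q$ with $\nomj,\cnomm$ and quantifying universally. We write $\Sep(\V)$ for the set of conditions associated with the separated rules valid in $\V$.
\end{definition}

If $\F^+\in\V$, then clearly $\F\models\Sep(\V)$. The following notion describes what can be recovered in the other direction.

\begin{definition}[Presentations]
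\label{def:presentation}
A \emph{presentation} of a complete tense lattice $A$ in a tense lattice $B$ consists of subalgebras $L,U$ of $B$ and surjective maps $\alpha:L\to A$ and $\beta:U\to A$ such that, for all $l\in L$, $u\in U$ and $i\in\Lambda$,
\[
l\leq u\ \text{ iff }\ \alpha l\leq\beta u,\qquad\quad \alpha f_il=f_i\alpha l,\qquad\quad \beta g_iu=g_i\beta u.
\]
\end{definition}

\begin{prop}
\label{prop:presentation}
If $\F\models\Sep(\V)$, then $\F^+$ has a presentation in some $B\in\V$.
\end{prop}
\begin{proof}
Let $T$ be the set of terms in one variable. For $(x,y)\in X\times Y$, let $B_{xy}\in\V$ be given by two generators $p_{xy},q_{xy}$ and the defining relations $\delta(p_{xy})\leq\gamma(q_{xy})$, for all $\delta,\gamma\in T$ such that $\delta(x)\leq\gamma(y)$ in $\F^+$. Any inequality $\delta(p_{xy})\leq\gamma(q_{xy})$ true in $B_{xy}$ follows in $\V$ from finitely many defining relations. This implication is a separated rule valid in $\V$, so it holds of $(x,y)$. Therefore
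\begin{equation}
\label{eq:local}
\delta(p_{xy})\leq\gamma(q_{xy})\ \text{ in }B_{xy}\qquad\text{iff}\qquad\delta(x)\leq\gamma(y)\ \text{ in }\F^+.
\end{equation}
Let $B=\prod_{x,y}B_{xy}$. For $\overline\delta\in T^X$ and $\overline\gamma\in T^Y$, put
\[
l(\overline\delta)=(\delta_x(p_{xy}))_{x,y},\quad u(\overline\gamma)=(\gamma_y(q_{xy}))_{x,y},\quad \alpha_0(\overline\delta)=\bigvee_x\delta_x(x),\quad\beta_0(\overline\gamma)=\bigwedge_y\gamma_y(y).
\]
The elements $l(\overline\delta)$ form a subalgebra $L$ of $B$, and the elements $u(\overline\gamma)$ form a subalgebra $U$. By \eqref{eq:local}, $l(\overline\delta)\leq u(\overline\gamma)$ iff $\alpha_0(\overline\delta)\leq\beta_0(\overline\gamma)$.

The map $\alpha_0$ is onto $\F^+$: to obtain $a$, let $\delta_x$ be the variable if $x\leq a$, and $\bot$ otherwise. Dually, $\beta_0$ is onto. Hence $l(\overline\delta)$ determines the upper bounds of $\alpha_0(\overline\delta)$, so $\alpha(l(\overline\delta))=\alpha_0(\overline\delta)$ is well defined. So is $\beta(u(\overline\gamma))=\beta_0(\overline\gamma)$. Finally, $\alpha$ commutes with $f$ because $f$ preserves joins, and $\beta$ commutes with $g$ because $g$ preserves meets.
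\end{proof}

\section{Cuts in ultrapowers of complete algebras}
\label{sec:construction}

Throughout this section, we fix a presentation $(L,U,\alpha,\beta)$ of a complete tense lattice $A$ in some $B\in\V$. We will reproduce any evaluation of terms in $A$ inside an algebra $\widehat C$, where $C\in\V$ is complete.

\subsection{Lower and upper copies}

\begin{definition}
An \emph{enriched algebra} is a member of $\V$ with a closure operator $\cl$ and an interior operator $\inte$ such that, for every basic operation $o$,
\begin{equation}
\label{eq:enriched}
\cl o(\overline r)\leq o(\cl\overline r)\qquad\text{and}\qquad o(\inte\overline r)\leq\inte o(\overline r).
\end{equation}
In particular, $\cl\bot=\bot$ and $\inte\top=\top$.
\end{definition}

Enriched algebras form a variety all of whose operations are monotone. Hence this variety is closed under $\Id$.

Let $Q=\Id(\Fi(B))$. This is a complete member of $\V$ with $B$ as a subalgebra. The joins in $Q$ of subsets of $L$ form a subalgebra $O$, namely the image of $\Id(L)$. The meets in $Q$ of subsets of $U$ form a subalgebra $K$, namely the image of $\Fi(U)\to\Fi(B)\to Q$. For $r\in Q$, let $\cl r$ be the least element of $K$ above $r$, and let $\inte r$ be the greatest element of $O$ below $r$. Since $K$ and $O$ are subalgebras, \eqref{eq:enriched} holds, so $Q$ is enriched. For $a\in A$, define elements of $Q$ by
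\[
\lambda a=\bigvee\{l\in L\mid\alpha l\leq a\},\qquad\quad\upsilon a=\bigwedge\{u\in U\mid a\leq\beta u\}.
\]
Note that $\inte\lambda a=\lambda a$ and $\cl\upsilon a=\upsilon a$.

\begin{lemma}
\label{lem:copies}
For all $a,b,\overline a$ in $A$ and every basic operation $o$:
\begin{enumerate}
\item $\lambda a\leq\upsilon b$ iff $a\leq b$;
\item $o(\lambda\overline a)\leq\lambda(o(\overline a))\leq\cl o(\lambda\overline a)$;
\item $\inte o(\upsilon\overline a)\leq\upsilon(o(\overline a))\leq o(\upsilon\overline a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l$ range over $L$ and $u$ over $U$. By Definition \ref{def:presentation}, including the surjectivity of $\alpha$ and $\beta$,
\[
\lambda a\leq u\ \text{ iff }\ a\leq\beta u,\qquad\quad l\leq\upsilon a\ \text{ iff }\ \alpha l\leq a.
\]
Item 1 follows. Since $\lambda a\leq\upsilon a$, we also get that $l\leq\lambda a$ iff $\alpha l\leq a$. In particular, $\inte\upsilon a=\lambda a$.

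For item 2, first let $o$ be $\top$, $\wedge$ or $g$. Then $l\leq o(\lambda\overline a)$ iff $\alpha l\leq o(\overline a)$. This is immediate for $\top$ and $\wedge$, and for $g$ we have
\[
l\leq g\lambda a\quad\text{iff}\quad fl\leq\lambda a\quad\text{iff}\quad f\alpha l\leq a\quad\text{iff}\quad\alpha l\leq ga.
\]
As $o(\lambda\overline a)\in O$, it follows that $o(\lambda\overline a)=\lambda(o(\overline a))$.

Next let $o$ be $\bot$, $\vee$ or $f$. Then $o(\lambda\overline a)\leq u$ iff $o(\overline a)\leq\beta u$. This is immediate for $\bot$ and $\vee$, and for $f$ we have
\[
f\lambda a\leq u\quad\text{iff}\quad\lambda a\leq gu\quad\text{iff}\quad a\leq g\beta u\quad\text{iff}\quad fa\leq\beta u.
\]
Hence $\cl o(\lambda\overline a)=\upsilon(o(\overline a))\geq\lambda(o(\overline a))$. As $o(\lambda\overline a)\in O$, we also get $o(\lambda\overline a)\leq\inte\upsilon(o(\overline a))=\lambda(o(\overline a))$.

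The proof of item 3 is order-dual.
\end{proof}

\begin{notation}
Define complete enriched algebras by
\[
Q_0=\Id(Q),\qquad\quad Q_{h+1}=\Id(Q_h^{\,\omega}/\mathrm{fin}),
\]
where $\mathrm{fin}$ identifies sequences which agree at all but finitely many indices. For a sequence $(r_n)$ in $Q_h$, let $[r_n]\in Q_{h+1}$ be its class. This assignment is a homomorphism, and $[r_n]\leq[r'_n]$ iff $r_n\leq r'_n$ for all but finitely many $n$. Using constant sequences, we regard $Q\subseteq Q_0\subseteq Q_1\subseteq\cdots$ as a chain of enriched subalgebras.

Let $E=\Id(L\cap U)$, a complete member of $\V$. Let $\iota:E\to Q_0$ be the embedding induced by $L\cap U\subseteq Q$.
\end{notation}

The elements of $L\cap U$ are fixed by both operators of $Q$. As the operators of $Q_0$ act elementwise on ideals,
\begin{equation}
\label{eq:stable}
\cl\iota\mu=\iota\mu=\inte\iota\mu\qquad\text{for all }\mu\in E.
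\end{equation}

\subsection{Approximations}

\begin{definition}
A \emph{system of level $h$} is a triple $(C,\Delta,\rho)$, where $C\in\V$ is complete, $\Delta:E\to C$ is a complete homomorphism, and $\rho:C\to Q_h$ is a homomorphism of tense lattices with $\rho\Delta=\iota$. For $r\in Q_h$ and $e\in\widehat C$, we write
\[
\begin{array}{lll}
r\sqsubseteq e&\text{iff}&\text{there is }c\in\ult{C}\text{ with }c\leq e\text{ and }r\leq\rho c,\\
e\sqsubseteq r&\text{iff}&\text{there is }d\in\ult{C}\text{ with }e\leq d\text{ and }\rho d\leq r.
\end{array}
\]
\end{definition}

The map $\rho$ need not be complete. Since it is a homomorphism and the basic operations are monotone, both relations $\sqsubseteq$ are compatible with the basic operations. Moreover,
\begin{equation}
\label{eq:sandwich}
r\sqsubseteq e\leq e'\sqsubseteq r'\quad\text{implies}\quad r\leq r'.
\end{equation}

Fix an assignment $w$ of the variables in $A$. For any assignment $v$, let $t^v$ denote the value of the term $t$ under $v$.

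\begin{definition}
A \emph{$(k,k')$-approximation} of $w$ is a system $(C,\Delta,\rho)$ of level $k+k'$ with an assignment $v$ in $\widehat C$ such that
\begin{enumerate}
\item $\lambda(t^w)\sqsubseteq t^v$ for all terms $t$ of depth at most $k$;
\item $t^v\sqsubseteq\upsilon(t^w)$ for all terms $t$ of depth at most $k'$.
\end{enumerate}
\end{definition}

Up to $\cl$ and $\inte$, an approximation is correct for one further layer of connectives.

\begin{lemma}
\label{lem:onemore}
In a $(k,k')$-approximation:
\begin{enumerate}
\item if $t$ has depth at most $k+1$, there is $r\in Q$ with $r\sqsubseteq t^v$ and $\lambda(t^w)\leq\cl r$;
\item if $t$ has depth at most $k'+1$, there is $r\in Q$ with $t^v\sqsubseteq r$ and $\inte r\leq\upsilon(t^w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, take $r=\lambda(t^w)$ if $t$ is a variable. If $t=o(t_1,\dots,t_n)$, take $r=o(\lambda(t_1^w),\dots,\lambda(t_n^w))$ and apply Lemma \ref{lem:copies}(2). Item 2 is dual.
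\end{proof}

\begin{lemma}
\label{lem:base}
For every $h$, there are a $(0,h)$-approximation and an $(h,0)$-approximation of $w$.
\end{lemma}
\begin{proof}
Consider the subalgebra
\[
C=\{(\mu,r,\mu')\in E\times Q_h\times E\mid\iota\mu\leq r\leq\iota\mu'\}.
\]
As $\iota$ is an embedding, $\mu\leq\mu'$ for each such triple. The join in $C$ of a family $(\mu_\xi,r_\xi,\mu'_\xi)$ is therefore
\[
\Big(\bigvee\mu_\xi,\ \ \iota\big(\bigvee\mu_\xi\big)\vee\bigvee r_\xi,\ \ \bigvee\mu'_\xi\Big),
\]
and meets are given dually. So $C$ is complete. Put $\Delta\mu=(\mu,\iota\mu,\mu)$, and let $\rho$ be the middle projection. The homomorphism $\Delta$ is complete, because the outer projections are complete and $\Delta\mu$ is the only element whose outer coordinates both equal $\mu$.

Let $v(p)=(\bot,\lambda(p^w),\top)$. By Lemma \ref{lem:copies} and induction, $\rho(t^v)\leq\lambda(t^w)\leq\upsilon(t^w)$ for every term $t$, and the first inequality is an equality for variables. This gives a $(0,h)$-approximation. Dually, $v(p)=(\bot,\upsilon(p^w),\top)$ gives an $(h,0)$-approximation.
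\end{proof}

\subsection{The inductive step}

\begin{lemma}
\label{lem:step}
Let $k,k'\geq1$. If $w$ has a $(k-1,k')$-approximation and a $(k,k'-1)$-approximation, then it has a $(k,k')$-approximation.
\end{lemma}
\begin{proof}
Let $(C_1,\Delta_1,\rho_1,v_1)$ be the $(k-1,k')$-approximation, and let $(C_2,\Delta_2,\rho_2,v_2)$ be the $(k,k'-1)$-approximation. Both have level $h=k+k'-1$.

\smallskip\noindent\emph{The system.} Let
\[
W=\{(\pi,\mu,\kappa)\in C_1\times E\times C_2\mid\pi\leq\Delta_1\mu\ \text{ and }\ \Delta_2\mu\leq\kappa\}.
\]
As $\Delta_1$ and $\Delta_2$ are complete homomorphisms, $W$ is a subalgebra closed under all joins and meets. It contains all triples $(\pi,\top,\top)$ and $(\bot,\bot,\kappa)$. For $\zeta=(\pi,\mu,\kappa)\in W$, define elements of $Q_h$ by
\[
\zeta^-=\cl\rho_1\pi,\qquad\quad\zeta^+=\inte\rho_2\kappa.
\]
Both depend monotonically on $\zeta$. By \eqref{eq:stable}, $\zeta^-\leq\iota\mu\leq\zeta^+$. Now let
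\[
C=\{(z,r)\in W^\omega\times Q_{h+1}\mid[z_n^-]\leq r\leq[z_n^+]\}.
\]
Every $z\in W^\omega$ is the first component of some element of $C$. By \eqref{eq:enriched}, $o(\overline\zeta)^-\leq o(\overline\zeta{}^-)$ and $o(\overline\zeta{}^+)\leq o(\overline\zeta)^+$ for every basic operation $o$. Hence $C$ is a subalgebra of $W^\omega\times Q_{h+1}$, and so $C\in\V$.

Given a family $(z^\xi,r^\xi)$ in $C$, let $z$ be the pointwise join of the $z^\xi$. Then $[z_n^-]$ and all $r^\xi$ lie below $[z_n^+]$. So $(z,\ [z_n^-]\vee\bigvee r^\xi)$ belongs to $C$, and it is the join of the family. Meets are given dually. Thus $C$ is complete, and the projection $C\to W^\omega$ is a complete homomorphism.

Let $\rho(z,r)=r$. For $\mu\in E$, let $\Delta\mu=(z,\iota\mu)$, where $z$ is constant with value $(\Delta_1\mu,\mu,\Delta_2\mu)$. By \eqref{eq:stable}, this is the unique element of $C$ with first component $z$. Hence $\Delta$ is a complete homomorphism, and $(C,\Delta,\rho)$ is a system of level $h+1$.

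\smallskip\noindent\emph{The assignment.} An element of $\ult{C}$ is a pair $(z,r)$, where $z$ is an internal sequence $(z_n)_{n\in\ult{\omega}}$ in $\ult{W}$ and $r\in\ult{Q_{h+1}}$. The order is coordinatewise. Each coordinate map from $C$ to $C_1$, $E$ or $C_2$ is a complete homomorphism, and so has both adjoints. By \L o\'s's theorem, the three coordinate maps on $\ult{C}$ at any $n\in\ult{\omega}$ are homomorphisms with both adjoints. By Lemma \ref{lem:extension}, the map $(z,r)\mapsto z_n$ extends to a complete homomorphism
\[
\theta_n:\widehat C\to\widehat{C_1}\times\widehat E\times\widehat{C_2}.
\]
Let $\chi$ be the colouring of Lemma \ref{lem:colouring}. For a variable $p$, put
\[
\tau_n(p)=(v_1(p),\top,\top)\ \text{ if }\chi(n)=1,\qquad\quad\tau_n(p)=(\bot,\bot,v_2(p))\ \text{ if }\chi(n)=0.
\]
Let $v(p)$ be the join in $\widehat C$ of all $c\in\ult{C}$ such that $\theta_n(c)\leq\tau_n(p)$ for every $n$.

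We have $\theta_n(v(p))=\tau_n(p)$. Indeed, $\leq$ holds because $\theta_n$ is complete. Conversely, $\tau_n(p)$ is a join of triples of the form $(\pi,\top,\top)$ or $(\bot,\bot,\kappa)$ in $\ult{W}$. Each of these is the $n$-th coordinate of some $(z,r)\in\ult{C}$ in which $z$ is $(\bot,\bot,\bot)$ at all other indices, and this element lies below $v(p)$.

Write $t^\top$ and $t^\bot$ for the values of $t$ when all variables are $\top$, respectively $\bot$. Since $\theta_n$ is a homomorphism, for every term $t$,
\begin{equation}
\label{eq:coordinates}
\theta_n(t^v)=(t^{v_1},t^\top,t^\top)\ \text{ if }\chi(n)=1,\qquad\quad\theta_n(t^v)=(t^\bot,t^\bot,t^{v_2})\ \text{ if }\chi(n)=0.
\end{equation}

\smallskip\noindent\emph{The lower estimate.} Let $t$ have depth at most $k$, and let $a=t^w$. The second approximation gives $c_2\in\ult{C_2}$ with $c_2\leq t^{v_2}$ and $\lambda a\leq\rho_2c_2$. The triple $\zeta=(\bot,\bot,c_2)$ satisfies $\zeta^-=\bot$ and $\zeta^+\geq\inte\lambda a=\lambda a$. So there is $c\in\ult{C}$ whose first component is constant with value $\zeta$, and with $\rho c=\lambda a$. We claim that $c\leq t^v$, which gives $\lambda a\sqsubseteq t^v$.

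By meet-density, it suffices to show $c\leq d$ for every $d=(z,r)\in\ult{C}$ with $t^v\leq d$. Since $c_2\leq t^{v_2}\leq t^\top$, \eqref{eq:coordinates} gives $\zeta\leq\theta_n(t^v)\leq z_n$ for all $n$. It remains to show that $\lambda a\leq r$.

Apply Lemma \ref{lem:onemore}(1) to the first approximation. It gives $c_1\in\ult{C_1}$ with $c_1\leq t^{v_1}$ and $\lambda a\leq\cl\rho_1c_1$. If $\chi(n)=1$, then by \eqref{eq:coordinates} the first entry of $z_n$ lies above $c_1$, so $\lambda a\leq z_n^-$. Hence $\chi$ is constantly $0$ on the internal set $\{n\in\ult{\omega}\mid\lambda a\nleq z_n^-\}$, and this set is bounded. For an element $(z,r)$ of $C$, boundedness of the corresponding subset of $\omega$ implies $\lambda a\leq[z_n^-]\leq r$. By \L o\'s's theorem the same holds in $\ult{C}$, so $\lambda a\leq r$.

\smallskip\noindent\emph{The upper estimate.} Let $t$ have depth at most $k'$, and let $a=t^w$. The first approximation gives $d_1\in\ult{C_1}$ with $t^{v_1}\leq d_1$ and $\rho_1d_1\leq\upsilon a$. The triple $\zeta=(d_1,\top,\top)$ satisfies $\zeta^-\leq\cl\upsilon a=\upsilon a$ and $\zeta^+=\top$. So there is $d\in\ult{C}$ whose first component is constant with value $\zeta$, and with $\rho d=\upsilon a$.

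Let $c=(z,r)\in\ult{C}$ satisfy $c\leq t^v$. Since $t^\bot\leq t^{v_1}\leq d_1$, \eqref{eq:coordinates} gives $z_n\leq\zeta$ for all $n$. Lemma \ref{lem:onemore}(2), applied to the second approximation, gives $d_2\in\ult{C_2}$ with $t^{v_2}\leq d_2$ and $\inte\rho_2d_2\leq\upsilon a$. If $\chi(n)=0$, then the last entry of $z_n$ lies below $d_2$, so $z_n^+\leq\upsilon a$. Hence the internal set $\{n\mid z_n^+\nleq\upsilon a\}$ is bounded, and $r\leq\upsilon a$ follows as before. Thus $c\leq d$. By join-density $t^v\leq d$, and so $t^v\sqsubseteq\upsilon a$.
\end{proof}

\begin{theorem}
\label{thm:construction}
Suppose that $\widehat C\in\V$ for every complete $C\in\V$. Then $\V$ contains every complete tense lattice which has a presentation in a member of $\V$.
\end{theorem}
\begin{proof}
Let $A$ have such a presentation, let $s\leq t$ be valid in $\V$, and let $w$ be an assignment in $A$. By Lemmas \ref{lem:base} and \ref{lem:step} and induction on $k+k'$, there are $(k,k')$-approximations of $w$ for all $k,k'$. Take one for which $k$ is the depth of $s$ and $k'$ is the depth of $t$. Since $\widehat C\in\V$,
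\[
\lambda(s^w)\sqsubseteq s^v\leq t^v\sqsubseteq\upsilon(t^w).
\]
By \eqref{eq:sandwich} and Lemma \ref{lem:copies}(1), $s^w\leq t^w$.
\end{proof}

\section{Correspondence and inverse correspondence}
\label{sec:main}

\subsection{The elementary axioms}

\begin{theorem}
\label{thm:main}
For every set $\Sigma$ of axioms, the following are equivalent:
\begin{enumerate}
\item $\Fr(\Sigma)$ is elementary;
\item $\Fr(\Sigma)$ is closed under ultrapowers;
\item $\V(\Sigma)$ is closed under MacNeille completions;
\item $\Fr(\Sigma)$ is the class of frames satisfying $\Sep(\V(\Sigma))$.
\end{enumerate}
If these conditions hold and $\Sigma$ is finite, then a finite subset of $\Sep(\V(\Sigma))$ defines $\Fr(\Sigma)$.
\end{theorem}
\begin{proof}
Write $\V=\V(\Sigma)$. The implication $4\Rightarrow1$ is trivial, and $1\Rightarrow2$ is \L o\'s's theorem.

$2\Rightarrow4$. If $C\in\V$ is complete, then $\F_C^+\cong C$, so $\F_C\in\Fr(\Sigma)$. By item 2 and Lemma \ref{lem:ultrapower}, $\widehat C\in\V$. Thus Theorem \ref{thm:construction} applies. By Proposition \ref{prop:presentation}, every frame satisfying $\Sep(\V)$ then belongs to $\Fr(\Sigma)$. The converse inclusion always holds.

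$4\Rightarrow3$. Let $A\in\V$. In $\F_A$, the nominal and the conominal range over the subalgebra $A$ of $\overline A$. Hence $\F_A\models\Sep(\V)$, and so $\overline A\cong\F_A^+\in\V$.

$3\Rightarrow2$. Varieties are closed under ultrapowers. So this follows from Lemma \ref{lem:ultrapower}, whose proof works for any ultrafilter.

Finally, by item 4, the frame axioms and $\Sep(\V)$ entail $\ST(\sigma)$ for each $\sigma\in\Sigma$, in the first order language with the added unary predicates. If $\Sigma$ is finite, compactness gives the last assertion.
\end{proof}

Two consequences are immediate. An elementary logic needs only two variables, and its frame condition, when read in an algebra, is equivalent to its axioms.

\begin{corollary}
\label{cor:two}
Suppose that a first order theory $\Phi$ defines $\Fr(\Sigma)$. For every tense lattice $A$, the following are equivalent:
\begin{enumerate}
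\item $A\in\V(\Sigma)$;
\item every two-generated subalgebra of $A$ belongs to $\V(\Sigma)$;
\item $\F_A\models\Phi$.
\end{enumerate}
In particular, $\V(\Sigma)$ is axiomatized by $\lang^*$-inequalities in two variables.
\end{corollary}
\begin{proof}
Item 1 implies item 2. Item 2 implies $\F_A\models\Sep(\V(\Sigma))$, and hence item 3 by Theorem \ref{thm:main}. Item 3 implies $\overline A\in\V(\Sigma)$, and hence item 1.
\end{proof}

\subsection{Complete algorithms}

Let $\lang$ be $\lang^*$, or any language obtained from it by omitting some of the $f_i$ and $g_i$. A first order sentence $\varphi$ is \emph{$\lang$-definable} if the frames satisfying $\varphi$ are exactly those in $\Fr(\Sigma)$, for some possibly infinite set $\Sigma$ of $\lang$-inequalities.

\begin{theorem}
\label{thm:algorithms}
\begin{enumerate}
\item There is an algorithm which, given a finite set $\Sigma$ of axioms, halts iff $\Fr(\Sigma)$ is elementary. It then returns a finite set of separated conditions defining $\Fr(\Sigma)$.
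\item There is an algorithm which, given a first order sentence $\varphi$, halts iff $\varphi$ is $\lang$-definable. It then returns a finite set of $\lang$-inequalities and a finite set of separated conditions, each defining the same class of frames as $\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\vdash$ denote first order derivability from the frame axioms. For finite $\Sigma$, the set $\Sep(\V(\Sigma))$ is recursively enumerable uniformly in $\Sigma$, since validity of a rule in $\V(\Sigma)$ is a first order consequence of finitely many axioms.

1. Search for a finite $\Theta\subseteq\Sep(\V(\Sigma))$ such that $\Theta\vdash\ST(\sigma)$ for all $\sigma\in\Sigma$. Any such $\Theta$ defines $\Fr(\Sigma)$. If $\Fr(\Sigma)$ is elementary, such a $\Theta$ exists by Theorem \ref{thm:main} and G\"odel's completeness theorem.

2. Search for a finite set $\Sigma_0$ of $\lang$-inequalities and a finite $\Theta\subseteq\Sep(\V(\Sigma_0))$ such that
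\[
\Theta\vdash\varphi\qquad\text{and}\qquad\varphi\vdash\ST(\sigma)\ \text{ for all }\sigma\in\Sigma_0.
\]
If these are found, then every frame in $\Fr(\Sigma_0)$ satisfies $\Theta$, every frame satisfying $\Theta$ satisfies $\varphi$, and every frame satisfying $\varphi$ is in $\Fr(\Sigma_0)$. So the output is correct.

Conversely, let $\varphi$ define $\Fr(\Sigma)$ for a set $\Sigma$ of $\lang$-inequalities. Then $\varphi\vdash\ST(\sigma)$ for all $\sigma\in\Sigma$. By Theorem \ref{thm:main} and compactness, $\Theta\vdash\varphi$ for some finite $\Theta\subseteq\Sep(\V(\Sigma))$. By compactness again, $\Theta\subseteq\Sep(\V(\Sigma_0))$ for some finite $\Sigma_0\subseteq\Sigma$. So the search succeeds.
\end{proof}

The next result is an analogue of Chagrova's theorem \cite{Chagrova}.

\begin{prop}
\label{prop:undecidable}
In a language with two diamonds $f_1,f_2$, it is undecidable whether $\Fr(\Sigma)$ is elementary for a given finite set $\Sigma$ of axioms.
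\end{prop}
\begin{proof}
Let $N$ be a finitely presented monoid on two generators with undecidable word problem \cite{Mat}. Associate $f_1,f_2$ with the generators $n_1,n_2$, and for a word $u$ let $f_u$ be the corresponding composite. Let $\Sigma_0$ state that $f_up=f_{u'}p$ for each defining relation $u=u'$. The maps $f_u$ preserve joins, so these equations hold in $\F^+$ iff they hold for $p\in X$. Hence $\Fr(\Sigma_0)$ is elementary.

Put $s=p_1\wedge(p_2\vee p_3)$ and $t=(p_1\wedge p_2)\vee(p_1\wedge p_3)$. Given words $u,u'$, let $\Sigma$ consist of $\Sigma_0$ and the axiom
\[
\sigma:\qquad f_us\leq f_{u'}s\vee f_ut.
\]
If $u=u'$ in $N$, then $\sigma$ follows from $\Sigma_0$, so $\Fr(\Sigma)$ is elementary.

Suppose that $u\neq u'$ in $N$. On the lattice $A=M_3^N$, define
\[
(f_i\xi)(n)=\bigvee\{\xi(n')\mid n_in'=n\},\qquad(g_i\xi)(n)=\xi(n_in)\qquad(i=1,2),
\]
and let any further operators be identities. Then $A$ is a complete tense lattice validating $\Sigma_0$. Assign to $p_1,p_2,p_3$ the functions whose values at the unit of $N$ are the three atoms, and which are $\bot$ elsewhere. This refutes $\sigma$ at the coordinate $u$.

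Let $X$ consist of the functions with range in $\{\bot,a\}$ for some atom $a$. Let $Y$ consist of those with range in $\{b,\top\}$ for some atom $b$. These sets determine a frame $\F$ with $\F^+\cong A$. Any $x\in X$ and $y\in Y$ lie together in a subalgebra $\{\bot,a,b,\top\}^N$. This subalgebra is distributive, so it belongs to $\V(\Sigma)$. Thus $\F\models\Sep(\V(\Sigma))$, while $\F\notin\Fr(\Sigma)$. By Theorem \ref{thm:main}, $\Fr(\Sigma)$ is not elementary.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Axioms without correspondents}

\begin{example}[Lattice laws]
\label{ex:lattices}
Let $\Sigma$ be a set of lattice inequalities which hold in distributive lattices but fail in some lattice $M$. Give $M$ the identity operators. Its two-generated subalgebras are distributive, so by Corollary \ref{cor:two} the class $\Fr(\Sigma)$ is not elementary. Thus no nontrivial lattice law has a first order correspondent. In particular, neither distributivity nor modularity of a concept lattice is a first order property of its polarity.
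\end{example}

\begin{example}[McKinsey axiom]
Let $\Sigma$ consist of the reflexivity and transitivity axioms for $\Diamond$ and $\Box$, together with $\Box\Diamond p\leq\Diamond\Box p$. Classically these axioms define an elementary class of Kripke frames. The finite and cofinite subsets of the Kripke frame $(\omega,\leq)$ form a tense lattice validating $\Sigma$. Its MacNeille completion is the full powerset, where the set of even numbers refutes the last axiom. By Theorem \ref{thm:main}, $\Fr(\Sigma)$ is not elementary.
\end{example}

\subsection{Beyond inductive inequalities}

\begin{example}
\label{ex:noninductive}
Let $\Sigma$ consist of $g_0f_0p\leq p$, $\ p\leq f_0g_0p$, and
\[
\sigma:\qquad f_2g_0f_1(p\wedge g_3f_4q)\leq q\vee f_5g_6p.
\]
We show that $\Fr(\Sigma)$ is elementary, but is not defined by any set of inductive $\lang^*$-inequalities.

By monotonicity and density, the first two axioms correspond to $\forall\cnomm(g_0f_0\cnomm\leq\cnomm)$ and $\forall\nomj(\nomj\leq f_0g_0\nomj)$. They make $g_0$ an order automorphism, so that $f_2g_0f_1$ preserves joins. In their presence, $\sigma$ therefore corresponds to
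\[
\forall\nomj\forall\cnomm\,(\nomj\leq g_3f_4\cnomm\ \&\ f_5g_6\nomj\leq\cnomm\ \Rightarrow\ f_2g_0f_1\nomj\leq\cnomm).
\]

Let $S$ have the points $x_1,x_2,y_1,y_2,b,c$ and $z_n$ for $n\in\mathbb Z$. Let $R_0$ send $z_n$ to $z_{n+1}$ and fix the other points. The remaining relations consist of the following pairs, for $k=1,2$:
\[
x_kR_1z_1,\qquad z_0R_2y_k,\qquad x_kR_3b,\qquad y_kR_4b,\qquad cR_5y_k,\qquad cR_6x_k.
\]
Let $A$ be the powerset of $S$, with $f_i$ the direct image under $R_i$. Then $p=\{x_1\}$ and $q=S\setminus\{y_1\}$ refute $\sigma$.

Let $A_x$ and $A_y$ be the subalgebras of sets which do not separate $x_1$ from $x_2$, respectively $y_1$ from $y_2$. Both are complete atomic Boolean lattices, and both validate $\Sigma$. Indeed, the left side of $\sigma$ is contained in $\{y_1,y_2\}$, and it is nonempty only if $p$ contains some $x_k$ and $q$ contains some $y_k$. In that case $\{y_1,y_2\}\subseteq q$ in $A_y$, and $\{y_1,y_2\}\subseteq f_5g_6p$ in $A_x$.

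On perfect algebras, an inductive inequality is equivalent to finitely many pure quasi-inequalities of the shape given in \cite[Section 4.1]{PP} (see also \cite{CP}). In the present signature, each has at most one nominal and at most one conominal. If both occur, its conclusion is equivalent to $f_u\nomj\leq\cnomm$ for a composite $f_u$ of the $f_i$. In $A$, this conclusion can fail at $\nomj=\{s\}$, $\cnomm=S\setminus\{s'\}$ only if a directed path leads from $s$ to $s'$. No directed path connects $\{x_1,x_2\}$ and $\{y_1,y_2\}$ in either direction. So any failure in $A$ already occurs, at atoms and coatoms, in $A_x$ or in $A_y$. Hence $A$ validates every inductive inequality valid on $\Fr(\Sigma)$, although $\F_A\notin\Fr(\Sigma)$.
\end{example}

\subsection{Order-reversing connectives}

\begin{example}
\label{ex:negation}
Theorem \ref{thm:main} fails once an order-reversing connective $\neg$ is allowed. Let $\tau(p)=\neg f_1\top\vee f_1f_1p$. Let $\Sigma$ consist of the Boolean axioms and $\top\leq f_2(p\mathbin{\triangle}\tau(p))$, where $\triangle$ is symmetric difference. In a complete algebra the monotone map $\tau$ has a fixed point, so $\Sigma$ gives $\top\leq f_2\bot=\bot$. Thus $\Fr(\Sigma)$ is defined by $\forall x\forall y\,(xIy)$.

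On the other hand, consider the finite and cofinite subsets of $\omega$, with $f_1Z=\{n+1\mid n\in Z\}$, and with $f_2Z=\omega$ for nonempty $Z$. The only subset of $\omega$ fixed by $\tau$ is the set of even numbers. So this algebra validates $\Sigma$, whereas its MacNeille completion does not.
\end{example}

\section{Conclusions}
\label{sec:conclusions}

\paragraph{Contributions.} For lattice-based modal and tense logics, we have identified the axioms with first order correspondents on polarity-based frames as those preserved by MacNeille completions. We have given a normal form for all their correspondents, and algorithms for correspondence and inverse correspondence with no syntactic restriction on the input. The algorithms are proof searches, and do not halt on negative instances. We do not claim that every separated condition is definable; Theorem \ref{thm:algorithms} enumerates those which are.

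\paragraph{Future work.} The construction uses that the connectives are unary and monotone. Monotonicity is needed by Example \ref{ex:negation}, but we do not know whether Theorem \ref{thm:main} extends to axioms in monotone connectives of higher arity. It would also be useful to find a calculus of Ackermann-style rules which derives all separated correspondents, and to obtain a similar characterization for reduced and separated frames.

\end{document}
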